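\documentclass[english,12pt,oneside]{amsproc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{cor}[stmcounter]{Corollary}
\newtheorem{prop}[stmcounter]{Proposition}
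\newtheorem{lem}[stmcounter]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title[Torus actions in general position]{Orbit spaces of torus actions in general position with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 55N91; Secondary 57S15, 57S25, 55M35, 13C14}
\keywords{torus action, orbit space, general position, equivariant formality, disconnected stabilizers, Atiyah--Bredon sequence}

\begin{abstract}
An action of a torus $T^k$ on a closed orientable manifold $X^{2n}$ with isolated fixed points is in general position if any $k$ tangent weights at a fixed point are linearly independent. Suppose that $H^{\odd}(X;\Zo)=0$. For all $n$ and $k$, and with no assumption on stabilizers, we prove that the orbit space has torsion-free cohomology, and we find its Betti numbers and its fundamental group. For $k=n-1$ the orbit space is a manifold and a homology sphere, and it is homeomorphic to $S^{n+1}$ exactly when $X$ is simply connected. This extends the homeomorphism $\HP^2/T^3\cong S^5$ and its known generalizations. We also remove the connectedness of stabilizers from the integral acyclicity theorem of Ayzenberg and Masuda, and characterize the condition $H^{\odd}(X;\Zo)=0$ in terms of the orbit space for all complexity one actions in general position.
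\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let a compact torus $T=T^k$, $k\geqslant1$, act smoothly and effectively on a closed connected orientable manifold $X=X^{2n}$, and let the set $X^T$ be finite and non-empty. These assumptions hold in all four theorems below. We write $Q=X/T$ for the orbit space and $c=n-k$ for the \emph{complexity}. The action is \emph{$j$-independent} if, at every fixed point, any $j$ or fewer tangent weights are linearly independent over $\Qo$. It is \emph{in general position} if it is $k$-independent.

In complexity one, general position often makes $Q$ a sphere. Buchstaber and Terzi\'c \cite{BT} found that $G_{4,2}/T^3\cong S^5$ for the Grassmannian of $2$-planes in $\Co^4$. Karshon and Tolman \cite{KT} obtained $Q\cong S^{n+1}$ for all Hamiltonian actions of this kind. Ayzenberg \cite{AyzHP} proved that $S^6/T^2\cong S^4$, that $\HP^2/T^3\cong S^5$, and that $X/T^3\cong S^5$ for the $8$-dimensional quaternionic analogues of quasitoric manifolds. He asked how such homeomorphisms are related to \emph{equivariant formality}, which in our setting means $H^{\odd}(X;\Zo)=0$. The model here is the theorem of Masuda and Panov \cite{MasPan} in complexity zero.

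Ayzenberg and Masuda \cite{AM} answered this question when \emph{all stabilizers are connected}. For such equivariantly formal actions they showed that $j$-independence implies $\Hr^d(Q;\Zo)=0$ for $d\leqslant j+1$. Thus $Q$ is a homology sphere for complexity one actions in general position, and in this case they also proved a converse. For arbitrary stabilizers their acyclicity theorem is a rational statement. Wardenski \cite{War} proved that $Q$ is an integral homology sphere in complexity one for some actions with disconnected stabilizers. He assumes that $2n=6$ or $2n\geqslant10$, and imposes a local condition which makes the action locally standard. Equivariant formality does not imply this condition: Goertsches, Konstantis and Zoller \cite{GKZ} found an example in which the fixed set of a finite subgroup has a component disjoint from $X^T$.

In higher complexity the restriction on stabilizers is more serious. If $k\geqslant2$ and $c\geqslant2$, then \emph{every} action in general position has a disconnected stabilizer (Remark~\ref{remForced}). So the following problem remains.

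\begin{probl}\label{problMain}
Find the integral cohomology of the orbit space of an equivariantly formal action in general position, for any complexity and any stabilizers.
\end{probl}

Our main result solves it. Let $b_i(X)$ be the Betti numbers of $X$.

\begin{thm}\label{thmMain}
Suppose that $H^{\odd}(X;\Zo)=0$ and the action is in general position. Then $\pi_1(Q)\cong\pi_1(X)$, and $\Hr^*(Q;\Zo)$ is a free abelian group concentrated in degrees $k+2,k+4,\ldots,k+2c$. For $1\leqslant q\leqslant c$ we have
\begin{equation}\label{eqBetti}
\rk H^{k+2q}(Q;\Zo)=\sum_{r=0}^{c-q}\binom{n-q-r-1}{k-1}\,b_{2r}(X).
\end{equation}
\end{thm}

The essential assertion is the absence of torsion; over $\Qo$ the formula follows from the arguments of \cite{AM} and Poincar\'e duality. General position cannot be weakened to $(k-1)$-independence, since the action of $T^4$ on $G_{5,2}$ is $3$-independent and its orbit space has $2$-torsion in homology \cite{BT5}. For linear actions on spheres, the integral homology of the quotient was computed by Hughes and Swartz \cite{HS}.

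In complexity one we can say exactly when the orbit space is a sphere.

\begin{thm}\label{thmSphere}
Suppose that $H^{\odd}(X;\Zo)=0$ and $k=n-1$. If the action is in general position, then $Q$ is a closed topological manifold with the integral homology of $S^{n+1}$. Moreover, $Q\cong S^{n+1}$ if and only if the action is in general position and $X$ is simply connected.
\end{thm}

This contains all the sphere theorems quoted above. It includes dimension $8$, the dimension of $\HP^2$, which is excluded from the homology sphere theorem of \cite{War}. The same method removes the hypothesis on stabilizers from \cite[Thm.~2]{AM}.

\begin{thm}\label{thmAcyclic}
Suppose that $H^{\odd}(X;\Zo)=0$ and the action is $j$-independent, $j\geqslant1$. Then $\Hr_d(Q;\Zo)=0$ for $d\leqslant j+1$, and $\pi_1(Q)\cong\pi_1(X)$. In particular, $Q$ is $(j+1)$-connected if $X$ is simply connected.
\end{thm}

The idea of studying $Q$ through the low degrees of the Atiyah--Bredon sequence \cite{Atiyah,Bredon74} comes from \cite{AM}. Over $\Zo$ or $\Fp$ this sequence need not be exact when stabilizers are disconnected, see Franz and Puppe \cite{FP}. In Section~\ref{secFiltration} we show that the part of it needed for $Q$ is exact nevertheless. To do so we compare the filtration by orbit dimension with the filtration by the $p$-rank of stabilizers. Theorems~\ref{thmMain} and~\ref{thmAcyclic} are proved in Section~\ref{secGeneral}, and Theorem~\ref{thmSphere} in Section~\ref{secOne}.

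Finally, we answer the question of \cite{AyzHP} in both directions. Let $X_i$ be the union of the orbits of dimension at most $i$, and $Q_i=X_i/T$. For a prime $p$, a closed subgroup $H\subset T$ is called \emph{$p$-toral} if $\pi_0(H)$ is a $p$-group. Subtori are $p$-toral for every $p$.

\begin{thm}\label{thmCriterion}
Suppose that $k=n-1$ and the action is in general position. Then $H^{\odd}(X;\Zo)=0$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] $H_*(Q;\Zo)\cong H_*(S^{n+1};\Zo)$;
\item[(b)] $\Hr_d(Q_{n-2};\Zo)=0$ for $d\leqslant n-3$;
\item[(c)] for each prime $p$ and each $p$-toral subgroup $H\neq1$, every component of $X^H/T$ contains a $T$-fixed point and is acyclic over $\Fp$.
\end{enumerate}
\end{thm}

For connected stabilizers this is the criterion of \cite{AM}. Acyclicity modulo $p$ appears in \cite{War}, where sufficiency is proved for $2n\geqslant8$ under the assumption that every component of $X^H$ meets $X^T$ for \emph{all} closed subgroups $H$. Theorem~\ref{thmCriterion} needs neither assumption. Its proof occupies Section~\ref{secCriterion}.

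\section{Orbit filtration modulo a prime}\label{secFiltration}

In this section $X$ is any finite $T$-CW complex, $T=T^k$, $k\geqslant 0$. It may be disconnected, and the action may be non-effective. Closed smooth $T$-manifolds are such complexes \cite{Illman}. We write $T_x$ for the stabilizer of $x$ and $X^H$ for the set of points fixed by $H$. Our aim is the following statement.

\begin{prop}\label{propKey}
Take coefficients in $\Fp$ or in $\Zo$. Suppose that $H^*(X)$ is free and concentrated in even degrees. Then
\begin{enumerate}
\item $H^m(Q_i,Q_{i-1})$ is free, and it vanishes unless $m-i$ is even and nonnegative;
\item the restriction map and the connecting homomorphisms form an exact sequence
\begin{equation}\label{eqRow}
0\to H^0(Q)\to H^0(Q_0)\to H^1(Q_1,Q_0)\to\cdots\to H^k(Q_k,Q_{k-1})\to0.
\end{equation}
\end{enumerate}
\end{prop}

Fix a prime $p$. Until the last paragraph of the section the coefficients are in $\Fp$, and $H^{\odd}(X)=0$. For a closed subgroup $L\subset T$, let $L_p$ be its largest $p$-toral subgroup, and let $L[p]=\{t\in L\mid t^p=1\}$. For a pair of $T$-subcomplexes put $h^*(Y,Y')=H^*(Y/T,Y'/T)$. There is a natural map
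\[
\pi^*\colon h^*(Y,Y')\to H^*_T(Y,Y').
\]
It is an isomorphism if all stabilizers on $Y\setminus Y'$ are finite of order prime to $p$, as one checks cell by cell.

\begin{lem}\label{lemSmith}
If $H$ is $p$-toral, then $H^{\odd}(X^H)=0$, and every component of $X^H$ meets~$X^T$.
\end{lem}

\begin{proof}
Elements of $p$-power order are dense in $H$, and there are finitely many stabilizers. Hence $X^H$ is the fixed set of a finite $p$-group, and the Smith inequality gives $\dim H^*(X^H)\leqslant\dim H^*(X)$. Every finite $T$-CW complex has the same Euler characteristic as its $T$-fixed set. Therefore
\[
\chi(X^H)=\chi(X^T)=\chi(X)=\dim H^*(X)\geqslant\dim H^*(X^H),
\]
so $H^{\odd}(X^H)=0$. For a component $Z$ of $X^H$ we get $\chi(Z^T)=\chi(Z)>0$.
\end{proof}

Consider the $p$-skeleta, denoted $X_{p,i}$ in \cite{FP}:
\[
X_{[i]}=\{x\in X\mid \rk T_x[p]\geqslant k-i\},\qquad \varnothing=X_{[-1]}\subset X_{[0]}\subset\cdots\subset X_{[k]}=X.
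\]
Note that $X_i\subset X_{[i]}$. Put $A^i=H_T^{*+i}(X_{[i]},X_{[i-1]})$. This is a finitely generated graded module over $R=H^*(BT)$. The exactness in the next lemma is obtained by applying Atiyah's argument \cite{Atiyah}, as presented in \cite{FP}, to the $p$-skeleta.

\begin{lem}\label{lemAB}
The sequence $0\to H^*_T(X)\to A^0\to A^1\to\cdots\to A^k\to0$ is exact, and each $A^i$ is concentrated in even degrees.
\end{lem}

\begin{proof}
We first show that $A^i$ is zero or Cohen--Macaulay of dimension $k-i$. Up to a shift, it is the direct sum of the modules $H^*_T(Y,Y')$, where $Y=X^E$, $Y'=X^E\cap X_{[i-1]}$, and $E\subset T[p]$ runs over the subgroups of rank $k-i$. Choose a splitting $T=T'\times T''$ with $T'[p]=E$. The group $T''[p]$ acts freely on $Y\setminus Y'$, so the second factor in
\[
H^*_{T[p]}(Y,Y')\cong H^*(BE)\otimes H^*_{T''[p]}(Y,Y')
\]
is finite-dimensional. Thus this module is finitely generated and free over $H^*(BT')$. The Leray--Hirsch theorem applies to the bundle $T/T[p]\to B(T[p])\to BT$ and to its pullbacks. It shows that $H^*_T(Y,Y')$ is a direct summand of the $R$-module $H^*_{T[p]}(Y,Y')$. So $H^*_T(Y,Y')$ is also finitely generated and free over $H^*(BT')$, a polynomial ring in $k-i$ variables, as required.

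Put $B^i=H_T^{*+i}(X,X_{[i-1]})$. The exact sequences of triples give $\dim_RB^i\leqslant k-i$, by descending induction from $B^{k+1}=0$. We claim that $B^i$ is concentrated in even degrees, and is zero or Cohen--Macaulay of dimension $k-i$. This holds for the free module $B^0\cong R\otimes H^*(X)$. Assume it for $B^i$. A Cohen--Macaulay module has no nonzero submodules of smaller dimension. Hence $H_T^*(X,X_{[i]})\to H_T^*(X,X_{[i-1]})$ is zero, and
\begin{equation}\label{eqShort}
0\to B^i\to A^i\to B^{i+1}\to0
\end{equation}
is exact. It follows that $B^{i+1}$ has depth at least $k-i-1$, so it is zero or Cohen--Macaulay of that dimension. The odd part of $A^i$ is an $R$-submodule which embeds in $B^{i+1}$. Its dimension is less than $k-i$, so it vanishes. Thus $A^i$ and $B^{i+1}$ are even, and the claim follows. It remains to splice the sequences \eqref{eqShort}.
\end{proof}

\begin{con}\label{conStrata}
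Call a subset of $X$ \emph{saturated} if it is a union of sets $X^H$ with $H$ $p$-toral. Saturated sets are subcomplexes, and they are closed under unions and intersections. Both $X_i$ and $X_{[i]}$ are saturated. For a $p$-toral group $H$ put
\[
X_{(H)}=\{x\in X\mid (T_x)_p=H\},\qquad X^{>H}=X^H\setminus X_{(H)}.
\]
The non-empty sets $X_{(H)}$ are the \emph{strata} of $X$; there are finitely many of them. If $Y'\subset Y$ are saturated, then $Y$ is obtained from $Y'$ by adding strata one at a time, with larger groups $H$ coming first. By excision, the relative cohomology of the step adding $X_{(H)}$ is that of the pair $(X^H,X^{>H})$.
\end{con}

\begin{lem}\label{lemStrata}
Let $Y'\subset Y$ be saturated sets.
\begin{enumerate}
\item If all orbits in $Y\setminus Y'$ have dimension $r$, then $h^m(Y,Y')=0$ unless $m-r$ is even and nonnegative.
\item If all orbits in $Y\setminus Y'$ have dimension at least $r$, then $h^m(Y,Y')=H_T^m(Y,Y')=0$ for $m<r$, and $\pi^*\colon h^r(Y,Y')\to H^r_T(Y,Y')$ is an isomorphism.
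\end{enumerate}
\end{lem}

\begin{proof}
Call a stratum $X_{(H)}$ \emph{good} if (1) holds for $(X^H,X^{>H})$ with $r=\dim T/H$. Suppose first that all strata in $Y\setminus Y'$ are good. Then (1) follows from Construction~\ref{conStrata}. For (2), pull back the fibration $BH\to BT\to B(T/H)$, whose base is simply connected, to the Borel construction of the $T/H$-space $X^H$. The stabilizers of $T/H$ on $X_{(H)}$ are finite of order prime to $p$. So the Serre spectral sequence has the form
\[
h^a(X^H,X^{>H})\otimes H^b(BH)\Rightarrow H_T^{a+b}(X^H,X^{>H}).
\]
Thus, for a good stratum with $\dim T/H\geqslant r$, both theories vanish below degree $r$, and $\pi^*$ is bijective in degree $r$ and injective in degree $r+1$. By the five lemma these properties pass to $(Y,Y')$.

It remains to show that every stratum $X_{(H)}$ is good. We use descending induction on~$H$. Replacing $(T,X)$ by $(T/H,X^H)$, which is allowed by Lemma~\ref{lemSmith}, we may assume that $H=1$ and all other strata are good. If $k=0$, the assertion is just $H^{\odd}(X)=0$. Otherwise $X^{>H}=X_{[k-1]}$ and
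\[
h^{*+k}(X,X_{[k-1]})\cong A^k.
\]
This module is even by Lemma~\ref{lemAB}. The orbits in $X_{[k-1]}\setminus X_{[k-2]}$ have dimension at least $k-1$ and lie in good strata. By the previous paragraph $A^{k-1}$ vanishes in negative degrees, and so does its quotient $A^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propKey}]
Over $\Fp$, part (1) is a case of Lemma~\ref{lemStrata}(1). For part (2), let $Y'\subset Y$ be saturated, and put $Y_i=Y\cap X_i$ and $Y_{[i]}=Y\cap X_{[i]}$. The connecting homomorphisms make the groups
\[
C^i(Y,Y')=h^i(Y_i\cup Y',\,Y_{i-1}\cup Y'),\qquad
D^i(Y,Y')=h^i(Y_{[i]}\cup Y',\,Y_{[i-1]}\cup Y')
\]
into cochain complexes. By excision they depend only on $Y\setminus Y'$. The inclusions $Y_i\subset Y_{[i]}$ give a natural chain map $\varphi\colon D(Y,Y')\to C(Y,Y')$. For $Y'=\varnothing$ it commutes with the augmentations from $h^0(Y)$.

We must show that $C(X)$ is a resolution of $h^0(X)$. By Lemma~\ref{lemStrata}(2), $D(X)$ is the degree zero part of the complex $A^0\to\cdots\to A^k$. So $D(X)$ is a resolution of $h^0(X)$ by Lemma~\ref{lemAB}. Therefore \eqref{eqRow} is exact if and only if $\varphi$ is a quasi-isomorphism for $X$. The same holds for each $X^H$ with $H$ $p$-toral.

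Call a saturated set \emph{elementary} if it is a union of sets $X^E$ with $E\subset T[p]$. For elementary sets $Y'\subset Y$ there are exact sequences
\begin{equation}\label{eqCD}
\begin{gathered}
0\to C(Y,Y')\to C(Y)\to C(Y')\to0,\\
0\to D(Y,Y')\to D(Y)\to D(Y')\to0.
\end{gathered}
\end{equation}
In degree $i$, the first is a part of the exact sequence of the triple $(Y_i,\,Y_{i-1}\cup Y'_i,\,Y_{i-1})$. The adjacent terms $h^{i-1}(Y'_i,Y'_{i-1})$ and $h^{i+1}(Y_i,Y_{i-1}\cup Y'_i)$ vanish by Lemma~\ref{lemStrata}(1); this is where parity is needed. The second sequence splits in each degree. Indeed, $X_{[i]}\setminus X_{[i-1]}$ is the topological disjoint union of the sets $\{x\mid T_x[p]=E\}$ with $\rk E=k-i$, and an elementary set either contains such a piece or misses it.

We now argue by induction on the number of strata, for all tori at once, starting from the empty space. Let $L$ be the kernel of the action. Passing from $T$ to $T/L_p$ changes neither the strata nor the sequence \eqref{eqRow}. So we may assume that $X^E\neq X$ for every nontrivial $E\subset T[p]$. Each such $X^E$ has fewer strata than $X$, hence $\varphi$ is a quasi-isomorphism for it.

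Next, $\varphi$ is a quasi-isomorphism for every union $Y=X^{E_1}\cup\cdots\cup X^{E_s}$ with $1\neq E_l\subset T[p]$. This is a second induction, on $s$. Let $Y'$ be the union of the first $s-1$ sets. Then $Y'\cap X^{E_s}$ is the union of the $s-1$ sets $X^{E_lE_s}$. By \eqref{eqCD} and the five lemma, $\varphi$ is a quasi-isomorphism for the pair $(X^{E_s},Y'\cap X^{E_s})$, hence for $(Y,Y')$, hence for $Y$.

In particular this applies to $Y=X_{[k-1]}$. This set contains $X_{k-1}$. So both $C(X,Y)$ and $D(X,Y)$ consist of the single group $h^k(X,Y)$, on which $\varphi$ is the identity. One more use of \eqref{eqCD} shows that $\varphi$ is a quasi-isomorphism for $X$. This proves (2) over $\Fp$.

Finally, let the coefficients be in $\Zo$. Then $H^{\odd}(X;\Fp)=0$ for all $p$. A nonzero $p$-torsion class in $H^*(Q_i,Q_{i-1};\Zo)$ would give $\Fp$-cohomology in two consecutive degrees, which is impossible. So these groups are free, and (1) follows. Now \eqref{eqRow} is a bounded complex of finitely generated free abelian groups whose reduction modulo every prime is exact. Hence it is exact.
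\end{proof}

\section{Actions in general position}\label{secGeneral}

We return to smooth actions. Under the assumptions of Section~\ref{secIntro}, the condition $H^{\odd}(X;\Zo)=0$ makes $H^*(X;\Zo)$ free, since Poincar\'e duality identifies the torsion subgroups of $H^{i}$ and $H^{2n-i+1}$. So Section~\ref{secFiltration} applies to $X$ over $\Zo$ and over every $\Fp$. Given Proposition~\ref{propKey}, we can use the spectral sequence of the orbit filtration as in \cite{AM}.

\begin{lem}\label{lemAcyclic}
Take coefficients in $\Fp$ or $\Zo$. Let $T$ act smoothly, not necessarily effectively, on a closed connected manifold $X$ whose cohomology is free and concentrated in even degrees. Suppose that the fixed points are isolated and the action is $j$-independent, $j\geqslant1$. Then
\begin{enumerate}
\item for $i<j$, the set $X_i$ is a finite union of closed submanifolds of dimension at most $2i$, and $\Hr^d(Q_i)=0$ for $d\neq i$;
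\item $\Hr^d(Q)=0$ for $d\leqslant j+1$;
\item if $j=k$, then $H^d(Q)\cong H^d(Q,Q_{k-1})$ for $d>k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i<j$. The set $X_i$ is the union of the components $Z$ of the sets $X^H$, where $H$ is a subtorus of codimension at most $i$. By Lemma~\ref{lemSmith}, $Z$ contains a fixed point. The weights of $Z$ at this point vanish on $H$, so they span a space of dimension at most $i$. By $j$-independence there are $m\leqslant i$ of them, and they are independent. Thus $\dim Z=2m$ and $\dim Z/T=m$. In particular $\dim Q_i\leqslant i$, which gives (3).

Consider the spectral sequence $E_1^{i,q}=H^{i+q}(Q_i,Q_{i-1})\Rightarrow H^{i+q}(Q)$. By Proposition~\ref{propKey}, the row $q=0$ contributes only $H^0(Q)$, and all other nonzero entries have $q\geqslant2$. By the dimension bound these entries have $i\geqslant j$. This proves (2). For $i<j$ the cohomology of $Q_i$ is that of the row $q=0$ truncated after the $i$-th term, which completes (1).
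\end{proof}

From now on $X$ is as in Section~\ref{secIntro}.

\begin{defin}
The action has \emph{property} (P) if, for each prime $p$ and each $p$-toral subgroup $H$, every component of $X^H$ meets $X^T$.
\end{defin}

By Lemma~\ref{lemSmith}, property (P) holds whenever $H^{\odd}(X;\Zo)=0$.

\begin{lem}\label{lemPi}
Under property \textup{(P)} the map $\pi_1(X)\to\pi_1(Q)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\widetilde X$ be the universal cover, with deck group $\Gamma$. Since $X^T\neq\varnothing$, the action lifts to an action of $T$ on $\widetilde X$ which commutes with $\Gamma$ and fixes all points over $X^T$ \cite[Sec.~I.9]{Bredon}.

Let $\tilde x$ lie over $x$, and let $Z$ be the component of $X^{(T_x)_p}$ through $x$. An element of $(T_x)_p$ acts on the preimage of $Z$ as an automorphism of a covering of $Z$. It is the identity on the fiber over a point of $Z^T$, so it is the identity. The groups $(T_x)_p$, taken over all primes $p$, generate $T_x$. Hence $T_x$ fixes $\tilde x$.

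If $\gamma\tilde x=t\tilde x$ with $\gamma\in\Gamma$ and $t\in T$, then $t\in T_x$, and so $\gamma=1$. Thus the proper action of $\Gamma$ on $\widetilde X/T$ is free, and $\widetilde X/T\to Q$ is a covering with group $\Gamma$. The orbits are connected, so $\pi_1(\widetilde X)\to\pi_1(\widetilde X/T)$ is onto \cite[Cor.~II.6.3]{Bredon}. Therefore this covering is universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAcyclic}]
By Lemma~\ref{lemAcyclic}(2), $\Hr^d(Q;\Fp)=0$ for $d\leqslant j+1$ and all $p$. So the finitely generated groups $\Hr_d(Q;\Zo)$ vanish in this range. The rest follows from Lemma~\ref{lemPi} and the Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The fundamental group is given by Lemma~\ref{lemPi}. By Lemma~\ref{lemAcyclic}, the group $\Hr^d(Q;\Zo)$ vanishes for $d\leqslant k+1$ and equals $H^d(Q,Q_{k-1};\Zo)$ for $d>k$. By Proposition~\ref{propKey}, the latter group is free, and it vanishes when $d-k$ is odd. Also $\dim Q=k+2c$.

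It remains to find the ranks. The set $X_{k-1}$ is a finite union of closed submanifolds of codimension at least $2c+2$. Hence $H^d_T(X)\cong H_T^d(X\setminus X_{k-1})$ for $d\leqslant2c$. The action on $X\setminus X_{k-1}$ has finite stabilizers, so $Q\setminus Q_{k-1}$ is an orientable orbifold. For $1\leqslant q\leqslant c$, rational Poincar\'e duality shows that $H^{k+2q}(Q,Q_{k-1};\Qo)$ is dual to
\[
H^{2c-2q}(Q\setminus Q_{k-1};\Qo)\cong H_T^{2c-2q}(X\setminus X_{k-1};\Qo)\cong H_T^{2c-2q}(X;\Qo).
\]
Since $H_T^*(X;\Qo)\cong H^*(BT;\Qo)\otimes H^*(X;\Qo)$, the dimension of the last space is the right hand side of \eqref{eqBetti}.
\end{proof}

\begin{rem}\label{remForced}
Suppose that an action in general position has connected stabilizers. The common kernel of any $k$ weights at a fixed point is a finite stabilizer, hence trivial. So any $k$ weights form a basis of $\Zo^k$, and remain a basis modulo $2$. In the basis given by the first $k$ weights, every other weight is then congruent to $(1,\ldots,1)$ modulo $2$. If $k\geqslant2$, no two weights are congruent, so $c\leqslant1$. Thus, for $k\geqslant2$ and $c\geqslant2$, none of the actions in Theorem~\ref{thmMain} has connected stabilizers.
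\end{rem}

\begin{ex}
The torus $T^{m+1}/\{\pm1\}$ acts on $\HP^m$, $m\geqslant2$. The weights at the $a$-th fixed point are $e_b\pm e_a$, $b\neq a$, and any three of them are independent. So a generic subtorus $T^3$ acts in general position, and $\HP^m/T^3$ is $4$-connected with torsion-free cohomology. For $m=2$ this is the sphere $S^5$ of \cite{AyzHP}. For $m=3$ the nonzero reduced groups are $H^5\cong\Zo^7$, $H^7\cong\Zo^3$ and $H^9\cong\Zo$.
\end{ex}

In complexity two, Theorem~\ref{thmMain} leaves only two possible homotopy types. For certain linear actions on $\CP^n$ the homotopy type was described by Sergeev and Malygin \cite{SM}.

\begin{cor}
In Theorem~\ref{thmMain}, let $c=2$ and $\pi_1(X)=1$. Put $b=k+b_2(X)$. Then $Q$ is homotopy equivalent to
\[
S^{k+4}\vee\bigvee\nolimits_{b}S^{k+2}\qquad\mbox{or}\qquad \Sigma^k\CP^2\vee\bigvee\nolimits_{b-1}S^{k+2}.
\]
\end{cor}

\begin{proof}
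The space $Q$ is simply connected, with reduced homology $\Zo^b$ in degree $k+2$ and $\Zo$ in degree $k+4$. So up to homotopy it is a wedge of $b$ spheres $S^{k+2}$ with one $(k+4)$-cell attached. As $k+2\geqslant3$, the attaching map lies in $\pi_{k+3}(\bigvee_bS^{k+2})\cong(\Zo/2)^b$. The group $GL_b(\Zo)$ of self-equivalences of the wedge has two orbits on this set, and they give the two spaces above.
\end{proof}

\section{Actions of complexity one}\label{secOne}

Let $k=n-1$. It is known that $Q$ is a manifold for actions in general position which satisfy an adjoining condition for all stabilizers \cite[Thm.~2.10]{AyzLoc}. We show that property (P) is enough.

\begin{con}\label{conLocal}
The tangent representation $\tau_vX\cong\Co^n$ at a fixed point $v$ is faithful. It identifies $T$ with a subtorus $\{t\in T^n\mid t_1^{a_1}\cdots t_n^{a_n}=1\}$. The weights at $v$ are in general position exactly when all $a_i$ are nonzero. Assume this. For a non-empty set $I\subset\{1,\ldots,n\}$, let $T^I\subset T^n$ be the coordinate subtorus, and put
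\[
T_I=T\cap T^I=\Bigl\{t\in T^I\Bigm|\prod\nolimits_{i\in I}t_i^{a_i}=1\Bigr\},\qquad \dim T_I=|I|-1.
\]
Let $H\neq1$ be a closed subgroup, and let $Z$ be the component of $X^H$ through $v$. Then $\tau_vZ=\{z\mid z_i=0\mbox{ for }i\in I\}$, where $I\neq\varnothing$ indexes the weights which are nontrivial on $H$. Since $Z$ is connected, the kernel $T_Z$ of the action on $Z$ is the kernel of the action on $\tau_vZ$, that is, $T_Z=T_I$. For the same reason, the normal space to $Z$ at any point is isomorphic to $\Co^I$ as a real representation of $T_I$.
\end{con}

\begin{lem}\label{lemSlice}
Suppose that the action is in general position and has property \textup{(P)}. Let $x\in X$, $L=T_x$, and let $W$ be the nontrivial part of the $L$-representation $\tau_xX$.
\begin{enumerate}
\item If $\dim L>0$, then $(L,W)\cong(T_I,\Co^I)$ for some fixed point and some $I$, $|I|\geqslant2$.
\item If $L$ is finite, then $W$ is a sum of planes, and $L$ is a product of cyclic groups of pairwise coprime orders, each rotating one plane and fixing the others.
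\end{enumerate}
Consequently, $Q$ is a closed topological manifold of dimension $n+1$.
\end{lem}

\begin{proof}
For each prime $p$ with $L_p\neq1$, let $Z(p)$ be the component of $X^{L_p}$ through $x$. It contains a fixed point, so Construction~\ref{conLocal} gives
\[
L_p\subset T_{Z(p)}=T_I\subset L,\qquad |I|=\dim L+1.
\]

Let $\dim L>0$. Then the identity component $L^0$ equals $T_I^0$. As $|I|\geqslant2$ and all $a_i\neq0$, it has no nonzero fixed vectors in $\Co^I$. Hence $Z(p)$ is the component of $X^{L^0}$ through $x$, and does not depend on $p$. Its kernel $T_I$ therefore contains every $L_p$, so $T_I=L$. This proves (1).

Let $L$ be finite. Then $|I|=1$, so $L_p$ is cyclic, rotates one plane in $\tau_xX$, and fixes its orthogonal complement. These planes are $L$-invariant, and they are irreducible for odd $p$. So the planes for two different primes are equal or orthogonal. Grouping the primes with the same plane gives (2).

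By the slice theorem, $Q$ is locally a product of $W/L$ and a Euclidean space. In case (2), $W/L$ is a product of planes. In case (1) we argue as in \cite{AyzLoc}. The space $\Co^I/T_I$ is obtained from $\Rg^I\times(T^I/T_I)$ by collapsing the circles over $\partial\Rg^I$, because every coordinate circle maps onto $T^I/T_I$. Since $\Rg^I\cong\Ro^{|I|-1}\times\Rg$, the result is $\Ro^{|I|-1}\times\Co$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSphere}]
Let the action be in general position. By Lemma~\ref{lemSlice} and Theorem~\ref{thmMain}, $Q$ is a closed manifold with the homology of $S^{n+1}$, and $\pi_1(Q)\cong\pi_1(X)$. By the topological Poincar\'e conjecture, which is a theorem in all dimensions, $Q\cong S^{n+1}$ if and only if $\pi_1(X)=1$.

If the weights at some fixed point $v$ are not in general position, then some $a_i$ vanishes. Then $T$ is the product of the $i$-th coordinate circle and a subtorus $T'$ acting on the other coordinates, and $\tau_vX/T\cong(\Co^{n-1}/T')\times\Rg$. The local homology of $Q$ at $v$ vanishes, so $Q$ is not a sphere.
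\end{proof}

\section{A criterion of equivariant formality}\label{secCriterion}

In this section $k=n-1$ and the action is in general position.

\begin{proof}[Proof of necessity in Theorem~\ref{thmCriterion}]
Condition (a) is part of Theorem~\ref{thmSphere}. Condition (b) follows from Lemma~\ref{lemAcyclic}(1), applied over all $\Fp$. Let $Z$ be a component of $X^H$, with $H\neq1$ $p$-toral. By Lemma~\ref{lemSmith}, $Z$ has a fixed point and $H^{\odd}(Z;\Fp)=0$. At each fixed point the weights of $Z$ form a proper subset of the weights of $X$, so they are independent. Thus the action on $Z$ is $j$-independent for every $j$, and $Z/T$ is $\Fp$-acyclic by Lemma~\ref{lemAcyclic}(2).
\end{proof}

Now assume (a), (b) and (c). Property (P) holds by (c), so Lemmas~\ref{lemPi} and~\ref{lemSlice} apply. If $n=2$, then $H_1(X;\Zo)\cong H_1(Q;\Zo)=0$, and Poincar\'e duality gives $H^{\odd}(X;\Zo)=0$. So let $n\geqslant3$.

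Fix a prime $p$. From now on the coefficients are in the local ring $\Lambda=\Zo_{(p)}$, and $R=H^*(BT;\Lambda)$. It suffices to prove $H^{\odd}(X;\Lambda)=0$. Note that finite $\Fp$-acyclic complexes are $\Lambda$-acyclic. Also, equivariant cohomology over $\Lambda$ equals the cohomology of the quotient when all stabilizers are finite of order prime to $p$. A \emph{tube} will mean a small invariant tubular neighborhood of an orbit.

\begin{con}
A \emph{$p$-face} is a component $Z$ of $X^H$, where $H\neq1$ is $p$-toral. Its \emph{rank} is $r=\dim T/T_Z$. By Construction~\ref{conLocal}, $T_Z=T_J$ for a set $J$ of $n-r$ weights at a fixed point of $Z$, and $\dim Z=2r$. Put $Z^\circ=Z\setminus X_{r-1}$.

For $x\in Z$, the component of $X^{(T_x)_p}$ through $x$ is a $p$-face of rank $\dim Tx$ contained in $Z$. Comparing dimensions, we see that it equals $Z$ if and only if $x\in Z^\circ$. Hence the sets $Z^\circ$ partition $Y=X_{[k-1]}$, and $T/T_Z$ acts on $Z^\circ$ with finite stabilizers of order prime to $p$. The $p$-faces of rank less than $k$ cover $X_{k-1}$. We put $S=Y/T$.
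\end{con}

\begin{lem}\label{lemFaces}
Let $Z$ be a $p$-face of rank $r$.
\begin{enumerate}
\item $Z/T$ is a compact acyclic topological $r$-manifold with interior $Z^\circ/T$. Both $Z$ and $Z/T$ are orientable.
\item Restriction gives $H_T^*(Z^\circ)\cong H^*(BT_Z)$. The same holds with $Z^\circ$ replaced by an orbit in $Z^\circ$, or by $U\cap Z^\circ$, where $U$ is a tube around any orbit in $Z$.
\item $H^*(BT_Z)$ is concentrated in even degrees, and its projective dimension over $R$ is at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in Z$. In case (1) of Lemma~\ref{lemSlice}, $Z$ meets $W=\Co^I$ in a coordinate subspace $\Co^{I'}$ with $I'\neq I$. The group $T_I$ maps onto $T^{I'}$. So $Z/T$ is locally a product of $\Rg^{I'}$ and a Euclidean space, and $Z^\circ$ corresponds to its interior. In case (2), $x\in Z^\circ$ and $Z/T$ is locally Euclidean. Acyclicity is condition (c).

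By the same local models, $Z\to Z/T$ is a principal torus bundle away from subsets of codimension at least two in $Z$ and in $Z^\circ/T$. So $Z$ is orientable if and only if $Z/T$ is. For $p=2$ the manifold $Z/T$ is orientable, being $\mathbb{F}_2$-acyclic. For odd $p$ all nontrivial irreducible real representations of a $p$-toral group are of complex type. Then the normal bundle of $Z$ is orientable, and so is $Z$.

(2) Let $Z'$ be any of the three spaces. Then $Z'/T$ is acyclic by (1) and its proof. So the Borel construction of $Z'$ for the group $T/T_Z$ is acyclic. The Borel construction for $T$ fibers over it with fiber $BT_Z$ and trivial monodromy, and the claim follows.

(3) The circle bundle $BT_J\to BT^J$ has Euler class $\theta_J=\sum_{j\in J}a_jx_j\neq0$. The Gysin sequence gives $H^*(BT_J)=\Lambda[x_j\mid j\in J]/(\theta_J)$. For $J=\{1,\ldots,n\}$ this ring is $R$. Hence $H^*(BT_Z)$ is the quotient of $R$ by the $r$ elements $x_i$, $i\notin J$. They form a regular sequence, because such an $x_i$ does not divide $\theta_{J'}$ for any $J'\supset J$. The Koszul resolution gives the bound.
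\end{proof}

\begin{lem}\label{lemComplement}
The module $H^i(Q,S)$ vanishes for $i<k$ and is free for $i=k$. If $U$ is either $X$ or a tube, then $H^d_T(U\setminus Y)=0$ for $d\geqslant3$.
\end{lem}

\begin{proof}
By (a) and (b), $H_i(Q,Q_{k-1})=0$ for $i<k$. By Lemma~\ref{lemFaces}(1), $H_i(S,Q_{k-1})=0$ for $i\neq k$. So $H_i(Q,S)=0$ for $i<k$, and the first claim follows from the universal coefficient theorem. Since $Q$ is a closed orientable $(k+2)$-manifold, for $d\geqslant3$ we get
\[
H_T^d(X\setminus Y)\cong H^d(Q\setminus S)\cong H_{k+2-d}(Q,S)=0.
\]

For a tube $U$ it suffices to see that $(U\setminus Y)/T$ has the homotopy type of a complex of dimension at most two. In case (2) of Lemma~\ref{lemSlice} it is a point or a circle up to homotopy. In case (1), a point of $\Co^I$ lies outside $Y$ if it has no zero coordinates, or has a single zero coordinate $z_i$ and $p\nmid a_i$. The description of $\Co^I/T_I$ in Lemma~\ref{lemSlice} shows that $(U\setminus Y)/T$ is homotopy equivalent to a circle with one disk attached for each such $i$.
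\end{proof}

Let $\pi\colon X\to Q$ be the projection. Let $\Hh^d$ be the sheaf on $Q$ associated with $V\mapsto H_T^d(\pi^{-1}V)$, and put $\Hh=\bigoplus_d\Hh^d$. This is a sheaf of $R$-modules with stalks $H^*(BT_x)$. By Lemma~\ref{lemSlice} each $T_x$ is a product of a torus and a cyclic group, so $\Hh^d=0$ for odd $d$. The next proof filters equivariant cohomology by Thom isomorphisms, in the manner of Duflot \cite{Duflot}.

\begin{lem}\label{lemSheaf}
The map $H_T^*(X)\to H^0(Q;\Hh)$ is an isomorphism. For $1\leqslant t\leqslant k$ we have $H^t(Q;\Hh)=0$, except that $H^{k-1}(Q;\Hh)=H^{k-1}(Q;\Hh^2)\cong\Lambda$.
\end{lem}

\begin{proof}
List the $p$-faces $Z_1,\ldots,Z_N$ in order of nondecreasing dimension, and put $Y^s=Z_1\cup\cdots\cup Z_s$. Then $Y^s\setminus Y^{s-1}=Z_s^\circ$ and $Y^N=Y$. For an open set $V\subset Q$ with preimage $U$, put $M_s^*(V)=H_T^*(U,U\setminus Y^s)$. Let $\Mm^*_s$ be the associated sheaf. If $e$ is the codimension of $Z_s$, the Thom isomorphism gives a long exact sequence
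\[
\cdots\to M^d_{s-1}(V)\to M^d_s(V)\to H_T^{d-e}(U\cap Z_s^\circ)\to\cdots.
\]
By Lemma~\ref{lemFaces}(2), the third term sheafifies to the constant sheaf on the closed set $Z_s/T$ with stalk $H^{d-e}(BT_{Z_s})$. Its value at $V=Q$ is the module of global sections of this sheaf. The sheaf has no higher cohomology, as $Z_s/T$ is acyclic.

By induction on $s$, all terms vanish in odd degrees, both for $V=Q$ and on stalks. So in both cases the long exact sequence breaks into short ones. Another induction gives
\[
M_N^d(Q)\cong H^0(Q;\Mm_N^d),\qquad H^t(Q;\Mm_N^d)=0\mbox{ for }t>0.
\]

Let $d\geqslant3$. The map $\Mm_N^d\to\Hh^d$ is an isomorphism: for $d\geqslant4$ by Lemma~\ref{lemComplement}, and for $d=3$ because both sheaves vanish. Hence $H^t(Q;\Hh^d)=0$ for $t>0$, and the composition
\[
M_N^d(Q)\to H_T^d(X)\to H^0(Q;\Hh^d)
\]
is bijective. The first map is onto by Lemma~\ref{lemComplement}, so the second is bijective.

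Now consider the Leray spectral sequence $E_2^{t,d}=H^t(Q;\Hh^d)\Rightarrow H_T^{t+d}(X)$. Its edge map to the column $t=0$ is also bijective for $d\leqslant2$, since $\Hh^1=0$ and $H^t(Q)=0$ for $t=1,2,3$. Here we use $n\geqslant3$. So no differential leaves that column, and $E_\infty^{t,d}=0$ for $t>0$. In the columns $t>0$ only the rows $d=0$ and $d=2$ can be nonzero. Therefore $d_3\colon H^t(Q;\Hh^2)\to H^{t+3}(Q)$ is an isomorphism for $t\geqslant1$. The lemma now follows from~(a).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thmCriterion}]
We compute $H^*(Q;\Hh)$ from the filtration $\{Q_i\}$, using cohomology with compact supports. Let $Z$ be a $p$-face of rank $r$. By Lemma~\ref{lemFaces}, the sheaf $\Hh$ is constant on $Z^\circ/T$, and $H_c^t(Z^\circ/T;\Hh)$ equals $H^*(BT_Z)$ for $t=r$ and vanishes otherwise. Put
\[
K^i=H_c^i(Q_i\setminus Q_{i-1};\Hh),\qquad 0\leqslant i\leqslant k.
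\]

For $i<k$, the set $Q_i\setminus Q_{i-1}$ is the disjoint union of the sets $Z^\circ/T$ of rank $i$. Its cohomology is thus concentrated in degree $i$, and $\pd_RK^i\leqslant i$ by Lemma~\ref{lemFaces}(3).

The set $Q\setminus Q_{k-1}$ consists of the open set $Q\setminus S$, on which $\Hh=\Lambda$, and the sets $Z^\circ/T$ of rank $k$. By Lemma~\ref{lemComplement} its cohomology vanishes below degree $k$, and there is an exact sequence
\[
0\to H^k(Q,S)\to K^k\to\bigoplus\nolimits_{\rk Z=k}H^*(BT_Z).
\]
The left term is a sum of copies of $\Lambda=R/R^{>0}$, which has projective dimension $k$. The right term has projective dimension at most $k$. So does each of its submodules, because $R$ has global dimension $k+1$. Hence $\pd_RK^k\leqslant k$.

The spectral sequence of the filtration now shows that the modules $K^i$ form a complex $(K,\delta)$ with $H^t(K)\cong H^t(Q;\Hh)$ for $t\leqslant k$. By Lemma~\ref{lemSheaf}, $H^0(K)\cong H_T^*(X)$, and $\pd_RH^t(K)\leqslant t+1$ for $t\geqslant1$.

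We claim that $\pd_R\ker\delta^i\leqslant i$ for all $i$. This holds for $i=k$. If it holds for some $i\geqslant1$, then the exact sequences
\begin{gather*}
0\to\im\delta^{i-1}\to\ker\delta^i\to H^i(K)\to0,\\
0\to\ker\delta^{i-1}\to K^{i-1}\to\im\delta^{i-1}\to0
\end{gather*}
give first $\pd_R\im\delta^{i-1}\leqslant i$, and then $\pd_R\ker\delta^{i-1}\leqslant i-1$.

For $i=0$ we find that $H^*_T(X)$ is a projective $R$-module. So the polynomial generators of $R$ form a regular sequence on it, and $k$ successive Gysin sequences give $H^*(X)\cong H_T^*(X)\otimes_R\Lambda$. The module $H^*_T(X)\cong H^0(Q;\Hh)$ is concentrated in even degrees, so $H^{\odd}(X;\Lambda)=0$. Since $p$ was arbitrary, $H^{\odd}(X;\Zo)=0$.
\end{proof}

\end{document}
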